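\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\ret}{ret}
\newcommand{\face}{\mathsf F}
\newcommand{\lat}{\mathcal L}
\newcommand{\birk}{\mathcal B}
\newcommand{\R}{\mathbb R}

\title{The Birkhoff Dimension of a Combinatorial Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Birkhoff dimension $\bd(\lat)$ of a combinatorial type $\lat$ is the least $n$ for which the polytope $\birk_n$ of doubly stochastic $(n\times n)$-matrices has a face of type $\lat$. In dimension $d$ it is at most $2d$, and Paffenholz described the types with $\bd(\lat)\ge 2d-3$.

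We give an exact formula for the Birkhoff dimension of every type. It rests on an analogue of Whitney's $2$-isomorphism theorem, which describes all bipartite graphs whose perfect matching polytope has a given type. For every $k$ we characterize the types with $\bd(\lat)=2d-k$. Up to products they form finitely many families, which we list for $k\le4$ and count asymptotically for $k\ge5$. Finally, we show that deciding whether $\bd(\lat)\le t$ is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

The doubly stochastic $(n\times n)$-matrices form the Birkhoff polytope $\birk_n$. Its vertices are the permutation matrices, and its faces are the perfect matching polytopes of the subgraphs of $K_{n,n}$. Very different graphs can give faces with the same face lattice $\lat$. The least $n$ such that $\lat$ occurs in $\birk_n$ is the \emph{Birkhoff dimension} $\bd(\lat)$.

Billera and Sarangarajan~\cite{BS96} proved that $\bd(\lat)\le 2d$ for every $d$-dimensional type. Paffenholz~\cite{Paf15} then studied the four largest values. He determined the types with $\bd(\lat)\ge 2d-2$, and showed that a type with $\bd(\lat)=2d-3$ is a product or belongs to one of three families. He did not decide whether all members of these families attain $2d-3$. We are not aware of a classification for any value $2d-k$ with $k\ge4$.

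In this paper we treat the whole range. The Birkhoff dimension is additive on products, so it suffices to consider types that are not products. These correspond to connected graphs. We first show that two connected graphs define the same type if and only if they are related by three operations: contracting a node of degree $2$, undoing such a contraction, and flipping one side of a $2$-edge cut with even sides (Theorem~\ref{thm:whitney}). Consequently, the finitely many multigraphs $H$ of minimum degree at least $3$ that represent $\lat$ all arise from any one of them by explicit \emph{switches} (Theorem~\ref{thm:switch}). We then prove that
\[
  \bd(\lat)\ =\ \min_H\,\bigl(n(H)+\nu(H)\bigr),
\]
where $2n(H)$ is the number of nodes of $H$, and $\nu(H)$ is the matching number of a bipartite graph built from the edge multiplicities of $H$ (Theorem~\ref{thm:formula}).

This leads to a necessary and sufficient condition for $\bd(\lat)=2d-k$, for all $d$ and $k$. For $k\ge3$ the types in question that are not products arise by attaching cubes to a face of dimension at most $2k-3$, and this bound is sharp. Whether such a type has Birkhoff dimension $2d-k$ can be decided after truncating the dimension of each cube at $2k$. So a finite list, computable from the formula, describes all dimensions at once (Theorem~\ref{thm:allk}). The number of these types is $c_kd^{3k-7}+O(d^{3k-8})$, with an explicit constant that is positive for $k\neq4$ (Theorem~\ref{thm:count}). We write out the list for $k\le4$ in Theorem~\ref{thm:four}. This supplies the converse missing for $2d-3$ and settles the next case $2d-4$. Finally, the minimum in the formula is NP-hard to compute (Theorem~\ref{thm:np}), so no general formula can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$.

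The systematic study of faces of $\birk_n$ goes back to Brualdi and Gibson~\cite{BG1,BG2,BG3}, who treated facets, products and simplices among other things. Contracting nodes of degree $2$ and then resolving multiple edges is the method of~\cite{BS96,Paf15}. The term $\nu(H)$ above is the cost of an optimal resolution. Combinatorially equivalent faces are affinely equivalent, by a general fact on $2$-level polytopes recorded by Bohn et al.~\cite{Bohn}.

The closest relative of Theorem~\ref{thm:whitney} is due to Brualdi, Loebl and Pangr\'ac~\cite{BLP}. They use twisting operations to characterize the bijections between the edge sets of two bipartite graphs that preserve perfect matchings, and our flips are such bijections. In our setting no bijection is given, and the graphs may have different numbers of edges. We therefore contract edges until exactly one remains for each facet. The result is a tight quiver in the sense of Altmann and van Straten~\cite{AvS} and Domokos and Jo\'o~\cite{DJ}. Higashitani and Ohsugi~\cite{HO} use contractions and matroids to compare flow polytopes with order polytopes. We apply Whitney's theorem~\cite{Whitney} to the contracted graph, and the main work is to lift its conclusion back to the bipartite graph.

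\section{Background and Basic Definitions}

\subsection{Face graphs}

Graphs are finite and may have parallel edges. A \emph{bundle} is a maximal set of at least two parallel edges. Bundles of size $2$ and $3$ are \emph{double} and \emph{triple edges}. As in~\cite{Paf15}, graphs have \emph{nodes}, polytopes have \emph{vertices}, and the color classes of a bipartite graph are its \emph{upper} and \emph{lower layer}. Isomorphisms need not respect the layers. For a set $D$ of edges we write $x(D):=\sum_{e\in D}x_e$.

A \emph{face graph} is a bipartite graph $G=(V,E)$ without isolated nodes in which every edge lies in a perfect matching. We write $n(G)$ for the size of a layer, and put
\[
  \face(G)\ :=\ \Bigl\{x\in\R^E_{\ge0}\ \Big|\ \sum_{e\ni v}x_e=1\text{ for all }v\in V\Bigr\}.
\]
The vertices of $\face(G)$ are the perfect matchings, which we identify with their incidence vectors. The non-empty faces of $\birk_n$ are the polytopes $\face(G)$ of the \emph{simple} face graphs with $n(G)=n$. The \emph{type} and the \emph{dimension} of $G$ are those of $\face(G)$. By a type we always mean the type of a face graph of positive dimension, and factors of products have positive dimension.

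Direct all edges from the upper to the lower layer. For $S\subseteq V$ let $\partial^+S$ and $\partial^-S$ be the sets of edges leaving and entering $S$. Let $\theta(S)$ be the number of upper nodes minus the number of lower nodes in $S$. Then
\begin{equation}\label{eq:cut}
  x(\partial^+S)-x(\partial^-S)\ =\ \theta(S)\qquad\text{for all }x\in\face(G).
\end{equation}
The average of all perfect matchings is strictly positive. Hence the affine hull of $\face(G)$ is a translate of the space of circulations of $G$, and a connected face graph has dimension $|E|-|V|+1$. If this is positive, then $G$ has no cut node and no bridge~\cite[Section~4.1]{LP}. In that case each coordinate $x_e$ takes both values $0$ and $1$.

Every facet of $\face(G)$ is given by an equation $x_e=0$. A \emph{marking} of $G$ is a set $B\subseteq E$ obtained by choosing one such edge for each facet. Let $\face_B(G)$ be the projection of $\face(G)$ to $\R^B$. The next lemma is the slack embedding of a $2$-level polytope, see~\cite{Bohn}.

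\begin{lemma}\label{lem:slack}
The projection to $\R^B$ is injective on the affine hull of $\face(G)$. A point of this affine hull lies in $\face(G)$ if and only if it is non-negative on $B$. If $B$ is identified with the set of facets, then $\face_B(G)$ depends only on the face lattice.
\end{lemma}

\begin{proof}
The first two claims hold because the facet inequalities describe a polytope within its affine hull. A vertex has coordinate $0$ for each facet containing it, and coordinate $1$ for each other facet.
\end{proof}

The following is essentially contained in~\cite{BG2}. We include the short argument.

\begin{proposition}\label{prop:product}
The type of a connected face graph is not a product. Two face graphs have the same type if and only if their components of positive dimension can be paired off into graphs of the same type. In particular, $\bd$ is additive on products.
\end{proposition}

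\begin{proof}
Clearly $\face(G)$ is the product of the polytopes of the components of $G$. Consider any affine identification of $\face(G)$ with a product. A non-constant affine function with values $0,1$ on the vertices depends on exactly one factor. For adjacent edges $e,f$ we have $x_e+x_f\le1$, so $x_e$ and $x_f$ depend on the same factor. Thus all coordinates of a component of positive dimension depend on a single factor.

If $\face(G)$ is combinatorially a product, then the vertices of $\face_B(G)$ form a Cartesian product, so $\face(G)$ is affinely a product. This gives the first claim. For the second, identify the two polytopes by Lemma~\ref{lem:slack} and apply the previous paragraph in both directions.
\end{proof}

\subsection{Reductions, splittings and flips}

Let $G$ be a connected face graph of dimension $d\ge2$. A node $c$ of degree $2$ has two distinct neighbors. The \emph{reduction} at $c$ contracts both edges at $c$. The inverse operation is a \emph{splitting}. It replaces a node $v$ by a path $v_1cv_2$ and divides the edges at $v$ into two non-empty sets, attached to $v_1$ and $v_2$. Both operations yield connected face graphs. Forgetting the two coordinates at $c$ is an affine isomorphism of their polytopes.

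A \emph{retract} is a connected face graph of minimum degree at least $3$. Repeated reductions turn $G$ into a retract $\ret(G)$, which is unique up to isomorphism~\cite{CLM}. (Reductions at adjacent nodes give isomorphic graphs, and reductions at non-adjacent nodes commute.) A retract $H$ of dimension $d$ has $n(H)\le d-1$, so there are only finitely many in each dimension. We write $\Theta_m$, $m\ge3$, for the retract with two nodes and $m$ edges. Its polytope is the $(m-1)$-simplex.

Now let $S$ be a set of nodes of even size that is joined to its complement by exactly two edges $u_1u_2$ and $v_1v_2$, where $u_1,v_1\in S$. A perfect matching contains both edges or neither, and both cases occur. So $\theta(S)=0$, and $u_i$ and $v_i$ lie in different layers. The \emph{flip} at this cut replaces the two edges by $u_1v_2$ and $v_1u_2$, and exchanges the layers outside $S$. It yields a connected face graph with the same polytope.

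\section{Face Graphs of the Same Type}

The aim of this section is to show that there is no other way to preserve the type.

\begin{theorem}\label{thm:whitney}
Two connected face graphs of dimension at least $2$ have the same type if and only if, up to isomorphism, they are related by a sequence of reductions, splittings and flips.
\end{theorem}

\subsection{The graph of facets}

Fix a connected face graph $G$ of dimension at least $2$ and a marking $B$, and put $Z:=E\setminus B$. By Lemma~\ref{lem:slack} no non-zero circulation is supported on $Z$, so $Z$ is a forest. Let $Q:=G/Z$ be the directed graph with edge set $B$ obtained by contracting $Z$. The circulations of $Q$ are the restrictions of those of $G$. They form the linear space parallel to $\face_B(G)$.

Suppose that $B$ had a partition into two non-empty sets such that no cycle of $Q$ meets both. Then $\face_B(G)$ would be a product by Lemma~\ref{lem:slack}, contrary to Proposition~\ref{prop:product}. Hence any two edges of $Q$ lie on a common cycle, and $Q$ has no loops and no cut nodes.

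Call $(G,B)$ \emph{tidy} if no node of degree $2$ has both its edges in $Z$. We can achieve this by reductions, without changing $Q$ or $\face_B(G)$. \emph{In this subsection $(G,B)$ is tidy.}

A node $q$ of $Q$ is a component $T_q$ of the forest $(V,Z)$. The edges of $B$ at $q$ are its \emph{legs}. Let $\widehat T_q$ be the tree obtained from $T_q$ by attaching each leg as a pendant edge with a new leaf of its own. These are all the leaves of $\widehat T_q$, and we identify them with the legs. A \emph{local matching} is a set of edges of $\widehat T_q$ that covers each node of $T_q$ exactly once.

\begin{lemma}\label{lem:sides}
For every edge $e$ of $T_q$ there is a partition of $V$ into two \emph{sides}, each containing one component of $T_q-e$, such that no perfect matching avoiding $e$ has an edge between the sides.
\end{lemma}

\begin{proof}
The face $x_e=0$ lies in a facet $x_f=0$ with $f\in B$. Write $f=uv$ with $u$ in the upper layer. Then $G-e-u-v$ has no perfect matching. By Hall's theorem there is a set $Y\not\ni v$ of lower nodes whose neighborhood $N$ in $G-e$ satisfies $|N\setminus\{u\}|<|Y|$. As $G-e$ has a perfect matching, $u\in N$ and $|N|=|Y|$. Put $S_e:=Y\cup N$. Then $\theta(S_e)=0$, the edge $f$ leaves $S_e$, and no edge other than $e$ enters it. By~\eqref{eq:cut}, $e$ does enter $S_e$, and $x(\partial^+S_e)=x_e$. We take $S_e$ and its complement as the sides of $e$. They have the required property with respect to perfect matchings.

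Let $e,e'\in Z$ be distinct edges with a common node $c$. We claim that their sides not containing $c$ are disjoint. Exchanging the layers if necessary, assume that $c$ is an upper node. Then these sides are sets $S$ and $S'$ entered only by $e$ and only by $e'$, respectively. An edge entering $S\cap S'$ would be $e$ or $e'$. It would start at $c$ and so enter both sets, which is impossible. By tidiness $c$ has a third edge. A perfect matching through it avoids $e$ and $e'$, so it has no edge between $S\cap S'$ and its complement. Thus $\theta(S\cap S')=0$, and by~\eqref{eq:cut} no edge leaves $S\cap S'$ either. Since $G$ is connected, $S\cap S'=\varnothing$.

Now let $v_0v_1\dots v_j$ be a path in $T_q$ with $e=v_0v_1$. By the claim, the side of $v_iv_{i+1}$ containing $v_{i+1}$ lies in the side of $v_{i-1}v_i$ containing $v_i$. So $v_j$ is on the same side of $e$ as $v_1$.
\end{proof}

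\begin{lemma}\label{lem:extend}
Every local matching $N$ is contained in a perfect matching of $G$.
\end{lemma}

\begin{proof}
Let $U$ be a subtree of $T_q$ that is not joined to the rest of $T_q$ by an edge of $N$. We show by induction on $U$ that some perfect matching contains all edges of $N$ meeting $U$. If all edges of $U$ are in $N$, then only one edge of $N$ meets $U$, and we are done. Otherwise choose an edge $e\notin N$ of $U$. Induction gives perfect matchings $M_1,M_2$ for the components $U_1,U_2$ of $U-e$, and both avoid $e$. By Lemma~\ref{lem:sides} we can combine them, using $M_i$ on the side of $e$ that contains $U_i$.
\end{proof}

For a set $A$ of legs at $q$ let $\varphi_A(x)$ be the net flow out of $q$ along $A$. This is the sum of $\pm x_e$ over $e\in A$, with the plus sign for edges leaving $q$. The \emph{branches} at a node $v$ of $T_q$ are the components of $\widehat T_q-v$. We say that $A$ is \emph{separated at $v$} if it is the set of legs of a union of branches at $v$. In that case let $D$ be the set of edges from $v$ to these branches. Applying~\eqref{eq:cut} to the nodes of $T_q$ in these branches gives
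\begin{equation}\label{eq:phi}
  \varphi_A(x)\ =\ \mathrm{const}\pm x(D)\qquad\text{on }\face(G),
\end{equation}
with the plus sign if and only if $v$ is an upper node.

\begin{lemma}\label{lem:three}
Suppose that $A$ is not separated at any node. Then there are an edge $g$ of $T_q$, legs $a_1,a_2\in A$ in different components of $\widehat T_q-g$, and perfect matchings $M_{ij}$, $i,j\in\{0,1\}$, with the following properties. All four avoid $g$, and they agree on $A\setminus\{a_1,a_2\}$. Compared to $M_{00}$, the net flow of $M_{ij}$ out of $q$ is larger by $i$ along $a_1$ and by $j$ along $a_2$.

Consequently, a set $A$ is separated at some node if and only if $\varphi_A$ takes at most two values on the vertices of $\face_B(G)$.
\end{lemma}

\begin{proof}
Call a subtree \emph{pure} if all or none of its legs are in $A$. Suppose that deleting any edge of $\widehat T_q$ leaves a pure component. Let each edge point to such a component, with legs pointing to their leaves. Some node has no edge pointing to it. It lies in $T_q$ and all its branches are pure, contrary to our assumption.

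So there is an edge $g=c_1c_2$ of $T_q$ such that neither component of $\widehat T_q-g$ is pure. By tidiness $c_1$ and $c_2$ have degree at least $3$. Hence, for $i=1,2$, there is a path $\pi_i$ in $\widehat T_q-g$ through $c_i$ that joins a leg $a_i\in A$ to a leg outside $A$.

Go through the nodes of $T_q$ outside $\pi_1\cup\pi_2$ in order of increasing distance from $g$. If a node is not yet covered, cover it by an edge leading away from $g$. The inner nodes of each $\pi_i$ can then be covered in two ways, by taking every other edge of $\pi_i$. The two ways differ by a unit flow along $\pi_i$. We obtain four local matchings, and Lemma~\ref{lem:extend} extends them to the required $M_{ij}$.

On these matchings $\varphi_A$ takes three values. With~\eqref{eq:phi} this proves the last claim.
\end{proof}

\subsection{Reconstruction and twists}

\begin{proposition}\label{prop:reconstruct}
A tidy pair $(G,B)$ is determined up to isomorphism by the directed graph $Q$ and the polytope $\face_B(G)$.
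\end{proposition}

\begin{proof}
It suffices to recover each tree $\widehat T_q$ with its labeled legs. If there are only two legs, then by tidiness $T_q$ has one or two nodes, and the directions of the legs tell us which. Assume that there are at least three.

By Lemma~\ref{lem:three} we know which sets of legs are separated. For distinct legs $a,b,a',b'$, the paths from $a$ to $b$ and from $a'$ to $b'$ are edge-disjoint if and only if some separated set contains $a$ and $b$ but neither $a'$ nor $b'$. (For the forward implication, use the node of the first path nearest to the second.) So we know the subtree spanned by any four leaves up to subdivision. It is a standard fact that these subtrees determine a leaf-labeled tree up to subdivision~\cite[Chapter~6]{SS}.

Next let $v$ be a node of degree at least $3$. Group its branches into three non-empty classes, with sets of legs $A_1,A_2,A_3$. By~\eqref{eq:phi} each $\varphi_{A_i}$ takes two values on the vertices. At every vertex, exactly one of the three functions takes its larger value if $v$ is an upper node, and exactly two do so if $v$ is a lower node. So we know the layer of $v$.

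Finally, by tidiness every node of degree $2$ is incident to a leg. Thus only pendant edges are subdivided, each at most once. Whether this happens is determined by the direction of the leg and the layer of the nearest node of degree at least $3$.
\end{proof}

Suppose that $B$ is partitioned into sets $B_1,B_2$ forming subgraphs of $Q$ with exactly two common nodes $p,q$. The \emph{twist} of $Q$ at this partition exchanges $p$ and $q$ in all edges of $B_2$. Here we disregard directions. We use Whitney's theorem in the following form, see also~\cite{Truemper}.

\begin{theorem}[Whitney~\cite{Whitney}]\label{thm:W}
If two connected graphs without loops and cut nodes have the same edge set and the same cycles, then, up to the names of the nodes, they are related by a sequence of twists.
\end{theorem}

\begin{proposition}\label{prop:lift}
Every twist of $Q$ is induced by reductions, splittings and a flip of $G$ that change neither $B$ nor $\face_B(G)$.
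\end{proposition}

\begin{proof}
We may assume that $(G,B)$ is tidy. Let $A$ be the set of legs at $q$ that lie in $B_1$. We claim that $A$ is separated. If not, take $g$, $a_1$, $a_2$ and $M_{ij}$ from Lemma~\ref{lem:three}. Define $y\in\R^B$ to be $M_{10}-M_{01}$ on $B_1$ and zero on $B_2$. This flow is conserved at all nodes of $Q$ other than $p,q$. It is conserved at $q$ because $\varphi_A(M_{10})=\varphi_A(M_{01})$, and therefore also at $p$. So $y$ extends to a circulation of $G$, which we also call $y$.

The points $M_{01}+y$ and $M_{10}-y$ lie in the affine hull of $\face(G)$. On each of $B_1$ and $B_2$ they agree with a perfect matching, so they lie in $\face(G)$ by Lemma~\ref{lem:slack}. Their coordinates at $g$ are $y_g$ and $-y_g$, whence $y_g=0$. But $a_1$ is the only leg in its component of $\widehat T_q-g$ on which $y$ is non-zero. Conservation of flow gives $y_g=\pm1$, a contradiction.

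Thus $A$ is separated at a node $v$. Split $v$ so that the branches with legs in $A$ go to one end of the new path and the other branches to the other end. Do the same in $T_p$, and put the four new edges into $Z$. The two new nodes of degree $2$ now separate a part of the graph containing $B_1$ from a part containing $B_2$. Adding one of them to the first part if necessary, we obtain a set of even size with exactly two boundary edges, one in $T_p$ and one in $T_q$. The flip at this cut joins the $B_1$-part of $T_p$ to the $B_2$-part of $T_q$, and vice versa. Contracting $Z$ now gives the twist of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whitney}]
We have seen that the operations preserve the type. Let $G$ and $G'$ have the same type. By Lemma~\ref{lem:slack} we can identify their markings so that $\face_B(G)=\face_B(G')$. The contracted graphs $Q$ and $Q'$ then have the same circulations, and hence the same cycles. By Theorem~\ref{thm:W} and Proposition~\ref{prop:lift} we may assume that they coincide as undirected graphs.

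As the circulations are still the same, the two orientations agree on each cycle either everywhere or nowhere. Any two edges lie on a common cycle. So $Q=Q'$ as directed graphs, possibly after exchanging the layers of $G'$. Now make both pairs tidy and apply Proposition~\ref{prop:reconstruct}.
\end{proof}

\subsection{Switches}

We translate Theorem~\ref{thm:whitney} into an operation on the finite set of retracts. To \emph{link} two nodes means either to identify them (a \emph{short} link) or to join them by a new edge (a \emph{long} link).

\begin{definition}
A \emph{decomposition} of a retract $H$ consists of disjoint graphs $H_1,H_2$ and distinct \emph{terminals} $u_i,v_i$ of degree at least $2$ in $H_i$, such that $H$ is obtained by linking $u_1$ to $u_2$ and $v_1$ to $v_2$. The corresponding \emph{switch} links $u_1$ to $v_2$ and $v_1$ to $u_2$ instead. The links at $u_1$ and $v_1$ keep their kinds (short or long) if $H_2$ has an even number of nodes, and both change their kinds otherwise.
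\end{definition}

Since $H$ has an even number of nodes, this rule is unchanged if $H_1$ and $H_2$ exchange roles. Call $H_i$ \emph{symmetric} if it has an even number of nodes and an automorphism exchanging its terminals. In that case the switch gives a graph isomorphic to $H$. This applies in particular if $H_i$ has only two nodes. For a non-trivial example, take a $4$-cycle with all edges doubled and decompose it at two opposite nodes. The switch gives a $6$-cycle with multiplicities $2,2,1,2,2,1$.

\begin{theorem}\label{thm:switch}
Up to isomorphism, the retracts with the same type as a retract $H$ are exactly the graphs $H'$ obtained from $H$ by sequences of switches. Moreover, the bundles of $H$ and $H'$ can be identified, edge by edge, so that some affine isomorphism $\face(H)\to\face(H')$ preserves the coordinates of all edges in bundles.
\end{theorem}

\begin{proof}
Reductions and splittings do not change $\ret(G)$. Let $G'$ arise from $G$ by a flip at a cut $\{e,f\}$. If all nodes on one side of the cut have degree $2$, then this side is a path and $G'\cong G$. Otherwise extend $e$ and $f$ to paths with inner nodes of degree $2$ and ends of larger degree. Call their ends $u_1,u_2$ and $v_1,v_2$, where the index denotes the side of the cut.

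Reductions at nodes outside these paths can be performed in $G$ and $G'$ simultaneously, so we may assume that none is possible. Deleting the edges and inner nodes of the paths leaves two graphs $H_1,H_2$. We have $u_i\ne v_i$, because $G$ has no cut node. A path of odd length reduces to a long link, and one of even length to a short link. Let $\alpha$ and $\beta$ be the numbers of inner nodes that the two paths have on side $2$. The flip changes the lengths of the paths starting at $u_1$ and $v_1$ by $\pm(\beta-\alpha)$. As side $2$ has even size, $\alpha+\beta$ has the parity of the number of nodes of $H_2$. So $\ret(G')$ is a switch of $\ret(G)$.

Conversely, every switch arises in this way. Use splittings to replace short links by paths of length $2$ and long links by paths of length $3$, and choose an edge on each path so that the cut has sides of even size. The first claim now follows from Theorem~\ref{thm:whitney}.

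In these operations the edges of $H_1$ and $H_2$ keep their coordinates. A long link is not in a bundle. An edge of $H_1$ is parallel to an edge of $H_2$ only if both links are short and the edges are $u_1v_1$ and $u_2v_2$. Then $u_2$ and $v_2$ lie in different layers, as do the ends of $e$ and $f$ on side $2$. So $\alpha+\beta$ is even and both links stay short. Thus parallel edges remain parallel. The inverse of a switch is a switch, and the second claim follows.
\end{proof}

\section{A Formula for the Birkhoff Dimension}

It remains to find the cheapest way to make a retract simple. Let $G$ be a connected face graph, and let $\mu(u,v)$ be the number of edges between $u$ and $v$. A \emph{weighting} of $G$ assigns positive integers $a_v$ to the nodes such that $a_ua_v\ge\mu(u,v)$ for all $u,v$. Put
\[
  s(G)\ :=\ \min_a\ \sum_{v}\bigl(a_v-\tfrac12\bigr).
\]
Let $G^\sharp$ be the bipartite graph on the pairs $(v,i)$, for nodes $v$ and integers $i\ge1$, in which $(u,i)$ and $(v,j)$ are adjacent if $ij<\mu(u,v)$. Let $\nu(G)$ be the size of a maximum matching in $G^\sharp$. If all bundles are double edges, this is the largest number of pairwise disjoint double edges of $G$.

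\begin{lemma}\label{lem:konig}
$s(G)=n(G)+\nu(G)$.
\end{lemma}

\begin{proof}
For a weighting $a$, the pairs $(v,i)$ with $i<a_v$ cover all edges of $G^\sharp$. Conversely, given a set $C$ of nodes covering all edges of $G^\sharp$, let $a_v$ be the least $i$ with $(v,i)\notin C$. Then $a$ is a weighting and $\sum_v(a_v-1)\le|C|$. Now apply K\H{o}nig's theorem.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\lat$ be the type of a connected face graph $G$ of dimension at least $2$. Then
\[
  \bd(\lat)\ =\ \min_H\,\bigl(n(H)+\nu(H)\bigr),
\]
where $H$ runs through the graphs obtained from $\ret(G)$ by sequences of switches.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:switch} and Lemma~\ref{lem:konig}, the right hand side is the minimum of $s(H)$ over all retracts of type $\lat$.

A reduction does not increase $s$. Indeed, if it merges $v_1$, $c$ and $v_2$, we can give the new node the weight $a_{v_1}+a_{v_2}$. Let $G_0$ be a simple face graph of type $\lat$ with $n(G_0)=\bd(\lat)$. It is connected by Proposition~\ref{prop:product} and minimality. So $\bd(\lat)=s(G_0)\ge s(\ret(G_0))$.

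Conversely, let $a$ be an optimal weighting of a retract $H$ of type $\lat$. Replace each node $v$ by a path on $2a_v-1$ nodes, and call its first, third, \dots, last node the \emph{copies} of $v$. Attach the edges between $u$ and $v$ to distinct pairs of copies. Every copy receives an edge, as otherwise $a$ could be lowered. So the resulting simple graph arises from $H$ by splittings. It has $2s(H)$ nodes, and hence $\bd(\lat)\le s(H)$.
\end{proof}

The segment has Birkhoff dimension $2$. So Proposition~\ref{prop:product} and Theorem~\ref{thm:formula} determine $\bd(\lat)$ for all types. In some cases there is only one graph $H$ to consider.

\begin{corollary}\label{cor:rigid}
Let $H$ be a retract of type $\lat$ that has two nodes or whose underlying simple graph is $3$-connected. Then $H$ is the only retract of type $\lat$, and $\bd(\lat)=n(H)+\nu(H)$.
\end{corollary}

\begin{proof}
If both parts of a decomposition had at least three nodes, then deleting $u_1$ and $v_1$ would disconnect $H$. So one part is symmetric.
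\end{proof}

For $H=\Theta_{d+1}$ we find that the $d$-simplex has Birkhoff dimension $\lceil2\sqrt{d+1}\,\rceil-1$. Compare the description of the faces that are simplices in~\cite{BG1}.

\section{Types with Large Birkhoff Dimension}

The \emph{defect} of a $d$-dimensional type is $\df(\lat):=2d-\bd(\lat)$. It is additive on products. We write $\df(G)$ for the defect of the type of $G$. For a retract $H$ of dimension $d$ put $\delta(H):=2d-s(H)$. By Theorem~\ref{thm:formula}, $\df(H)$ is the maximum of $\delta$ over all retracts of the same type. Since $2d-2=\sum_v(\deg v-2)$, we have
\begin{equation}\label{eq:delta}
  \delta(H)\ =\ 2+\max_a\ \sum_v w_v,\qquad\text{where}\quad w_v:=\deg v-a_v-\tfrac32 .
\end{equation}

\subsection{Beads}

Let $K$ be a retract, and let $r=(r_e)$ assign non-negative integers to its edges. The retract $K[r]$ is obtained by replacing each edge $e$ by its \emph{string}, a path of length $2r_e+1$ whose second, fourth, \dots\ edges are doubled. Edges with $r_e=0$ are \emph{plain}, and so are bundles of $K$ consisting of such edges. The undoubled edges of a string all have the same coordinate $x_e$, and each of its double edges has total $1-x_e$. Hence
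\begin{equation}\label{eq:cubes}
  \face(K[r])\ \cong\ \bigl\{(x,t)\ \big|\ x\in\face(K),\ \ t_e\in[0,1-x_e]^{r_e}\text{ for all edges }e\bigr\}.
\end{equation}
For $K=\Theta_m$ this is the joined product, in the sense of~\cite{Paf15}, of cubes of dimensions $r_1,\dots,r_m$.

A \emph{bead} of a retract $H$ is a double edge whose two ends have degree $3$. We \emph{remove} a bead by deleting one of its edges and reducing at one of its ends. This replaces the bead and the two adjacent edges by one new edge, and gives a retract whose polytope is a facet of $\face(H)$.

If all nodes lie on beads, then $H=\Theta_3[r,0,0]$ with $r\ge1$, and we call $H$ a \emph{necklace}. Otherwise we remove all beads of $H$, but not those that arise in the process. This leaves a retract $K$, the \emph{skeleton} of $H$, and $H=K[r]$ for some $r$.

In an optimal weighting the ends of a bead have weights $1$ and $2$, so together they contribute $0$ to~\eqref{eq:delta}. Hence necklaces have $\delta=2$. For all other retracts we may restrict the sum in~\eqref{eq:delta} to the nodes of the skeleton, where only plain edges constrain the weights. For a node $v$ of the skeleton define the \emph{standard weight} to be $\lfloor\frac12\deg v\rfloor$ if $v$ lies on a bundle of $H$, and $1$ otherwise.

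\begin{lemma}\label{lem:skeleton}
Let $H$ be a retract with at least four nodes that is not a necklace, and let $K$ be its skeleton. The standard weights extend to a weighting of $H$. If $\delta(H)\le k$, then $K$ has at most $2k-4$ nodes, dimension at most $2k-3$, and at most $4k-8$ edges.
\end{lemma}

\begin{proof}
Consider a bundle of $H$ of size $\mu$ between nodes $u,v$ of $K$ with $\deg u\le\deg v$. As $H$ has more than two nodes and no cut node, $\mu\le\deg u-1$. If $\deg u=3$, then $\mu=2$. Since the bundle is not a bead, $\deg v\ge4$ and $a_v\ge2$. If $\deg u\ge4$, then $a_ua_v\ge2\lfloor\frac12\deg u\rfloor\ge\mu$. This proves the first claim.

For the standard weights we have $w_v\ge\lceil\frac12\deg v\rceil-\frac32$. This is at least $\frac12$ and at least $\frac14(\deg v-2)$. Moreover $\sum_vw_v\le k-2$. This bounds the number of nodes of $K$ and its dimension $1+\frac12\sum_v(\deg v-2)$. The number of edges is one less than the sum of these two numbers.
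\end{proof}

\begin{lemma}\label{lem:stable}
Let $K$ be any retract, let $r_e\ge3$ for some edge $e$, and let $r'$ be obtained from $r$ by lowering $r_e$ by one. Then
\[
  \df(K[r'])\ \le\ \df(K[r])\ \le\ \df(K[r'])+2 .
\]
If $r_e>2\df(K[r])-4$, then $\df(K[r'])=\df(K[r])$.
\end{lemma}

\begin{proof}
Let $b$ and $b'$ be the Birkhoff dimensions of the types of $K[r]$ and $K[r']$. The inequalities say that $b'\le b\le b'+2$. We have $b'\le b$, because the second type is a facet of the first.

Let $H'$ be a retract of the type of $K[r']$ with $s(H')=b'$, and fix an optimal weighting. By Theorem~\ref{thm:switch}, a bead on the string of $e$ corresponds to a double edge $D=uv$ of $H'$ with $x(D)=1-x_e$. We may assume that $a_u\ge2$. Replace $D$ by a path $u,c_1,c_2,v$ whose first and last edges are doubled. This adds a coordinate $t$ with $0\le t\le x(D)$, so by~\eqref{eq:cubes} the new retract has the type of $K[r]$. Giving $c_1$ the weight $1$ and $c_2$ the weight $2$ shows that $b\le b'+2$.

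Now assume that $r_e>2\df(K[r])-4$, and let $H$ be a retract of the type of $K[r]$ with $s(H)=b$. By Theorem~\ref{thm:switch}, the beads on the string of $e$ correspond to $r_e$ double edges $D_i$ of $H$, all with $x(D_i)=1-x_e$. One of them, say $D_1$, is a bead of $H$. This is clear for a necklace. Otherwise it holds because, by Lemma~\ref{lem:skeleton}, the skeleton has fewer than $2r_e$ edges.

Removing $D_1$ gives a retract of the type of $K[r']$. Its new edge $g$ satisfies $x_g+x(D_2)=x_g+x(D_3)=1$. Suppose that an edge $g'$ is parallel to $g$. Exchanging $g$ for $g'$ in a perfect matching through $g$ shows that $g'$ lies in both $D_2$ and $D_3$, which is impossible. So an optimal weighting of $H$ restricts to a weighting of the new retract, and $b'\le b-2$.
\end{proof}

\subsection{Types with Birkhoff dimension $2d-k$}

For $k\ge3$ let $\mathcal S_k$ be the set of pairs $(K,\rho)$, up to isomorphism, such that
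\begin{enumerate}
\item $K$ is a retract with at most $2k-4$ nodes and dimension at most $2k-3$,
\item $0\le\rho_e\le2k$ for all edges $e$ of $K$, and
\item $\df(K[\rho])=k$.
\end{enumerate}
This set is finite, and Theorem~\ref{thm:formula} computes it. The cases $k\le2$ are covered by Theorem~\ref{thm:four} below.

\begin{theorem}\label{thm:allk}
Let $k\ge3$, and let $\lat$ be a $d$-dimensional type that is not a product. Then $\bd(\lat)=2d-k$ if and only if $\lat$ is the type of a polytope~\eqref{eq:cubes} with $(K,\min(r,2k))\in\mathcal S_k$, where the minimum is taken entrywise. For no $k$ can the bound $2k-3$ on the dimension of $K$ be lowered.
\end{theorem}

\begin{proof}
Suppose that $r_e>2k$, and define $r'$ as in Lemma~\ref{lem:stable}. If one of $K[r]$ and $K[r']$ has defect $k$, then $\df(K[r])\le k+2$, so by that lemma both have defect $k$. By induction, $K[r]$ has defect $k$ if and only if $K[\min(r,2k)]$ does. This proves sufficiency.

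For necessity it remains to represent a type of defect $k$ by some $K[r]$ with $K$ as in~(1). Take a retract $H$ of this type with $\delta(H)=k$. It is not a necklace. If it has at least four nodes, apply Lemma~\ref{lem:skeleton}. Otherwise $H=\Theta_{d+1}$, and $d\ge3$ since the triangle has defect $1$. Then $\bd(\lat)=\lceil2\sqrt{d+1}\,\rceil-1\le d$. So $d\le k\le2k-3$, and we take $K=H$ and $r=0$.

For the last claim let $H$ be a cycle on $2k-4$ nodes with alternately single and triple edges, where $H=\Theta_4$ for $k=3$. It has dimension $2k-3$, and $s(H)=3(k-2)$. The product of $k-2$ triangles is a face of $\face(H)$ and has Birkhoff dimension $3(k-2)$. So $\df(H)=k$. By Theorem~\ref{thm:switch} no retract of this type has a double edge. Thus $r=0$ in every representation $K[r]$.
\end{proof}

For large $d$ and $k\ne4$, almost all of these types come from cubic graphs. Let $\mathcal K_k$ be the set of isomorphism classes of $3$-edge-connected cubic bipartite graphs on $2k-4$ nodes. All of them are retracts. Let $A(K)$ be the group of permutations of the edges of $K$ induced by automorphisms.

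\begin{theorem}\label{thm:count}
Fix $k\ge3$. If $K\in\mathcal K_k$ and all $r_e$ are positive, then $K[r]$ has defect $k$ and is the only retract of its type. The number of $d$-dimensional types with Birkhoff dimension $2d-k$ that are not products is
\[
  c_k\,d^{3k-7}+O(d^{3k-8}),\qquad\text{where}\quad c_k:=\frac1{(3k-7)!}\sum_{K\in\mathcal K_k}\frac1{|A(K)|}.
\]
\end{theorem}

\begin{proof}
As $K[r]$ is cubic, both links of a decomposition are long, so they form a $2$-edge cut. All nodes of $K$ lie on one side of it. The other side is the part of a string between two undoubled edges, and is symmetric. So $K[r]$ is the only retract of its type, and~\eqref{eq:delta} gives the defect $2+\frac12(2k-4)=k$.

The skeleton of $K[r]$ is $K$. Hence two such graphs have the same type if and only if they have the same $K$ and their vectors $r$ lie in one orbit of $A(K)$. The vector $r$ has $3k-6$ positive entries with sum $d-k+1$. There are $\binom{d-k}{3k-7}$ such vectors. Those with a non-trivial stabilizer have two equal entries, so they number $O(d^{3k-8})$. This gives the main term.

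For large $d$, any type to be counted has a retract $K[r]$ with $\delta=k$ whose skeleton $K$ is one of the finitely many allowed by Lemma~\ref{lem:skeleton}. Let $\ell_v$ be the number of edges of $K$ at $v$ that are not plain. The standard weights satisfy $w_v\ge\ell_v/6$, with equality only if $\deg v=\ell_v=3$. Indeed, for degree $3$ we have $w_v=\frac12$. For degree $4$ we have either $w_v=\frac32$, or $w_v=\frac12$ and $\ell_v\le2$. For larger degree, $w_v\ge\frac12(\deg v-3)>\frac16\deg v$.

Since $\sum_vw_v\le k-2$, at most $3k-6$ entries of $r$ are positive. Vectors with fewer positive entries contribute $O(d^{3k-8})$ types. In the case of equality $K$ is cubic, has $2k-4$ nodes, and has no plain edge. If $K\notin\mathcal K_k$, then it has a $2$-edge cut $\{e,f\}$. The sides have even size because $K$ is cubic, so $x_e=x_f$. By~\eqref{eq:cubes} the type depends on $r_e$ and $r_f$ only through their sum. This again leaves $O(d^{3k-8})$ types.
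\end{proof}

We have $\mathcal K_3=\{\Theta_3\}$, $\mathcal K_4=\varnothing$ and $\mathcal K_5=\{K_{3,3}\}$. Thus $c_3=1/12$ and $c_5=1/(72\cdot8!)$. The bipartite prisms and M\"obius ladders show that $c_k>0$ for all $k\ge5$.

\subsection{Types with Birkhoff dimension at least $2d-4$}

Let $R(\mu_1,\mu_2,\mu_3,\mu_4)$ be the $4$-cycle whose edges have the given multiplicities, in this cyclic order. In the next theorem the cases $k\le2$ and the necessity for $k=3$ are due to Paffenholz~\cite[Section~5]{Paf15}.

\begin{theorem}\label{thm:four}
Let $k\le4$. A $d$-dimensional type that is not a product has Birkhoff dimension $2d-k$ if and only if it appears under $k$ in the following list.
\begin{itemize}
\item[$k=0$:] The segment.
\item[$k=1$:] The triangle $\Theta_3$.
\item[$k=2$:] The pyramids over cubes, $\Theta_3[r,0,0]$ with $r\ge1$.
\item[$k=3$:] The joined products $\Theta_3[r_1,r_2,r_3]$ with $r_1,r_2\ge1$ and $r_3\ge0$, and the pyramids over the product of a triangle and a cube, $\Theta_4[r,0,0,0]$ with $r\ge0$.
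\item[$k=4$:]
\begin{itemize}
\item[(a)] The $4$-simplex $\Theta_5$.
\item[(b)] $\Theta_4[r_1,r_2,0,0]$ with $r_1,r_2\ge1$.
\item[(c)] $R(1,\mu,1,\mu')[r]$ with $\mu,\mu'\in\{2,3\}$, where every triple edge is plain and no double edge is plain.
\item[(d)] $R(1,2,2,2)[r]$, where the two double edges adjacent to the single edge are plain.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
We first show that the listed graphs are exactly the retracts $H$ with $\delta(H)=k\le4$. The graphs $\Theta_3,\Theta_4,\Theta_5$ have $\delta=1,3,4$, and $\delta(\Theta_m)\ge m-1\ge5$ for $m\ge6$. Necklaces have $\delta=2$. By Lemma~\ref{lem:skeleton}, in all other cases the skeleton $K$ has two or four nodes.

Let $K=\Theta_m$, with $p<m$ plain edges. Then $\delta(H)=2m-3-c(p)$, where $c(0)=0$ and $c(p)=\lceil2\sqrt p\,\rceil-2$ for $p\ge1$. If $m=3$, then $p\le1$, since two plain edges would form a bead, and $\delta=3$. If $m=4$, then $\delta=3$ for $p=3$, $\delta=4$ for $p=2$, and $\delta=5$ for $p\le1$. If $m\ge5$, then $c(p)\le m-3$ and $\delta\ge5$.

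Let $K$ have four nodes. It has no cut node, so it is a $4$-cycle with multiple edges. The standard weights give $\delta\ge4$, and $\delta\ge5$ if some degree exceeds $4$. So $K$ is $R(1,\mu,1,\mu')$ with $\mu,\mu'\in\{2,3\}$, or $R(1,2,2,2)$, or $R(2,2,2,2)$. By~\eqref{eq:delta}, $\delta=4$ if and only if the minimum of $\sum_{v\in K}(a_v-1)$ equals the number of nodes of degree $4$. In the first case a plain double edge would be a bead. A triple edge contributes $2$ to this minimum if it is plain, and less otherwise. This gives~(c). In the other two cases the minimum is the largest number of disjoint plain double edges. This gives~(d) and excludes $R(2,2,2,2)$.

It remains to show that a switch of a listed graph $H$ preserves $\delta$. For then the result is again in the list, and $\df(H)=\delta(H)$ by Theorem~\ref{thm:switch}. By Corollary~\ref{cor:rigid} we may ignore $\Theta_5$. In the other graphs all degrees are $3$ or $4$, and the nodes of degree $4$ come in pairs joined by three edge-disjoint paths.

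Suppose that both links of a decomposition are long. They form a $2$-edge cut, which separates none of these pairs. So each $H_i$ contains an even number of nodes of degree $4$ in $H$. By the parity of the degree sum it also contains an even number of nodes of degree $3$. Hence both links stay long, and neither $n$ nor $\nu$ changes.

Now suppose that one link is short, at a node $u$ of $H$. We show that some $H_i$ is symmetric. The node $u$ has degree $4$, with two edges in each $H_i$. Let $v$ be the node paired with $u$. Any cycle that leaves $u$ into $H_1$ and returns from $H_2$ passes through the other link. For $H=\Theta_4[r]$ there are two such cycles meeting only in $u$ and $v$. So the other link is short and at $v$. Then $H_1$ is the union of two strings, which is symmetric.

In cases (c) and (d), assume first that a bundle at $u$ has edges in both parts. Then the other link is short and at the other end of this bundle. Deleting both ends leaves $H$ connected, so one $H_i$ has only two nodes. This always applies in case~(c). In case~(d) there remains the possibility that the two strings from $u$ to $v$ start in one part, say $H_2$, and the remaining double edge at $u$ lies in $H_1$. Consider the cycles formed by one of these strings and the rest of the $4$-cycle. They show that the other link is either short and at $v$, or an undoubled edge on the string of the single edge. In the first case $H_2$ is the union of two strings. In the second, $H_1$ is a path of alternately double and single edges that starts and ends with a double edge. Both are symmetric.
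\end{proof}

For example, of the six $4$-dimensional types in~\cite[Section~6]{Paf15} that are not products, one has Birkhoff dimension $6$, two have $5$, and two have $4$. The remaining one is $\birk_3$.

\section{Computational Complexity}

Each term in Theorem~\ref{thm:formula} can be computed in polynomial time. We close by showing that the minimization over switches is hard.

\begin{theorem}\label{thm:np}
Given a simple face graph of type $\lat$ and an integer $t$, it is NP-complete to decide whether $\bd(\lat)\le t$.
\end{theorem}

\begin{proof}
Let $G$ be the given graph. A certificate is a simple face graph $G'$ with $n(G')\le\min(t,n(G))$, together with an identification of markings such that $\face_B(G)=\face_B(G')$. Markings can be recognized by matching computations and the dimension formula. By Lemma~\ref{lem:slack} it then suffices to compare two affine spaces. So the problem is in NP.

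We reduce from \textsc{Vertex Cover}~\cite{Karp}. Let $\Gamma$ be a simple graph with $m\ge1$ edges, and let $\tau$ be the least number of nodes covering its edges. Put $N:=|V(\Gamma)|+m+3$. We use the following \emph{blocks}.
\begin{itemize}
\item The \emph{host} is a complete bipartite graph. Its $N$ lower nodes include $V(\Gamma)$. Its $N+m$ upper nodes include a pair of terminals $p_{e,u},p_{e,v}$ for each edge $e=uv$ of $\Gamma$, all distinct. The edges $up_{e,u}$ and $vp_{e,v}$ are doubled.
\item For each edge $e$ of $\Gamma$ there are two copies $X_e,Y_e$ of $K_{4,3}$. In each, two of the four upper nodes are terminals. In $X_e$ two disjoint edges are doubled, one at each terminal.
\end{itemize}
An \emph{arrangement} is a graph obtained by joining, for every $e$, the host, $X_e$ and $Y_e$ in a \emph{ring}. A ring has one link, short or long, between any two of these three blocks, and uses each of the six terminals belonging to $e$ once.

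Let $H_0$ be an arrangement in which all links are short. It is bipartite and has minimum degree at least $3$. In each ring there are two ways to assign the three identified nodes to blocks containing them, one to each block. After any such choice every block has layers of equal size, and perfect matchings of the blocks combine to one of $H_0$. Every edge occurs in such a matching, so $H_0$ is a retract. Let $\lat$ be its type. Subdividing one edge of each double edge twice gives a simple face graph of type $\lat$ of polynomial size. It suffices to prove that
\begin{equation}\label{eq:np}
  \bd(\lat)\ =\ n(H_0)+2m+\tau .
\end{equation}

First we show that every retract of type $\lat$ is an arrangement. Consider a decomposition of a retract $H$ that is an arrangement. We may assume that both parts have at least three nodes, so that $H-\{u_1,v_1\}$ is disconnected. Each block stays connected when two nodes are deleted. Hence $u_1$ and $v_1$ lie on two different links of one ring. They are not adjacent, and $H-\{u_1,v_1\}$ has exactly two components. Since terminals have degree at least $2$ in their parts, the links of the decomposition are these two links of the ring. So the switch again gives an arrangement, and Theorem~\ref{thm:switch} proves the claim.

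For such a retract $H$ we have $n(H)\ge n(H_0)$. All bundles are double edges, so $\nu(H)$ is the least size of a set $C$ of nodes covering them. The set $C$ contains two nodes of each $X_e$. As $X_e$ has only one link to the host, $e$ has an end $v$ such that $p_{e,v}$ does not belong to $X_e$. Then $C$ contains $v$ or $p_{e,v}$. Discard the nodes in the blocks $X_e$, and replace each remaining $p_{e,v}$ by $v$. The resulting set covers all edges of $\Gamma$. So $\nu(H)\ge2m+\tau$, and Theorem~\ref{thm:formula} gives the lower bound in~\eqref{eq:np}.

For the upper bound, take a ring with three short links. Perform three switches, with $H_2$ equal to $X_e$, then $Y_e$, and then $X_e\cup Y_e$. These parts have $7$, $7$ and $13$ nodes, so each link changes its kind twice. In the end all links are short again, and $X_e$ and $Y_e$ have exchanged places. So we can attach each $X_e$ to either of its two terminals in the host.

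Let $C_0$ be a set of $\tau$ nodes covering the edges of $\Gamma$. Write each edge as $e=uv$ with $v\in C_0$, and attach $X_e$ to $p_{e,u}$. Then $C_0$ and the $2m$ terminals of the blocks $X_e$ cover all double edges. This proves~\eqref{eq:np}.
\end{proof}

\end{document}
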